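# Exact transverse relaxation of a vortex line at depinning

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically how a directed elastic line, driven from a flat initial condition through an isotropic random medium, relaxes perpendicular to the drive. For the full nonlinear model, in any dimension and at any time, we prove the sum rule $\ell_\perp^2(t)=c\,\bar u(t)/f$. Here $\ell_\perp$ is the transverse response length, $\bar u$ the mean displacement, $c$ the elastic constant and $f$ the force. At the depinning threshold this gives the dynamic exponent $z_\perp=2z_\parallel/\zeta_\parallel$, in place of the accepted Ertaş–Kardar relation $z_\perp=z_\parallel+1/\nu$. With the conjectured exponents of the line, the prediction changes from $61/28\approx2.18$ to $16/7\approx2.29$. The published numerical value is $2.27\pm0.05$. The Ertaş–Kardar time scale belongs to a diffusive regime beyond a second correlation length. We also prove a lower bound on transverse fluctuations for a class of random-field media. Finally, we solve an isotropic version of the local-clock model of Elías, Kolton and Wiese. We bound its width and zero-wave-vector structure factor from both sides, and express its scaling function through the Laplace transform of the distribution of forward displacements.

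## I. Introduction

An elastic manifold in a random medium starts to slide when the applied force $f$ exceeds a threshold $f_c$. For interfaces, which have one displacement component, this transition is well characterized [1–3]. The velocity grows as $v\sim(f-f_c)^\beta$, and the correlation length diverges as $\xi\sim(f-f_c)^{-\nu}$. The roughness and dynamic exponents determine the others through $\beta=\nu(z_\parallel-\zeta_\parallel)$ and, by the statistical tilt symmetry (STS), $\nu=1/(2-\zeta_\parallel)$.

These exponents can be measured by releasing a flat interface at $f_c$ [4]. Its mean displacement and width then grow as

$$\bar u(t)\sim W_\parallel(t)\sim t^{\zeta_\parallel/z_\parallel}. \tag{1}$$

In internal dimension $d=1$, the values $\zeta_\parallel=5/4$ and $z_\parallel=10/7$ are believed to be exact [5,6].

A flux line (FL) in a superconductor also moves perpendicular to the force. Ertaş and Kardar (EK) argued that this leaves the parallel exponents unchanged, which is known as the planar approximation [7]. Combining STS with isotropy in the sliding state, they found that a transverse mode of wavelength $\xi$ relaxes in a time $\sim\xi^2/v$. Writing this time as $\xi^{z_\perp}$, they obtained

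$$z_\perp^{\rm EK}=z_\parallel+1/\nu , \tag{2}$$

which has been regarded as an exact identity.

The most complete study of the transverse exponents that we know is by Elías, Kolton and Wiese (EKW) [8]. They confirmed the planar approximation numerically. They described the transverse motion as Brownian, with the local forward displacement serving as time, and argued that $\zeta_\perp=(2-d)/2$ rather than EK's $\zeta_\parallel-d/2$. From the relaxation of a flat line at $f_c$ they measured $z_\perp=2.27\pm0.05$, and took this as a confirmation of Eq. (2), which gives $2.18$.

Here we show that this relaxation obeys a different law. The two symmetries used by EK hold at every finite time after a flat start. They fix the transverse response length exactly, without the planar approximation or an expansion in $4-d$. Together with Eq. (1), the result is

$$\boxed{\;\ell_\perp^2(t)=\frac{c\,\bar u(t)}{f},\qquad z_\perp=\frac{2z_\parallel}{\zeta_\parallel}\;} \tag{3}$$

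For an isotropic local-clock model we prove that the same length governs the equal-time fluctuations, and we compute their scaling function.

Our identities and inequalities are proved for the stated models. To convert them into exponents we use the standard scaling of the *parallel* motion, such as Eq. (1), as an input. Further assumptions are stated where they enter.

Section II defines the models and observables. Section III treats the microscopic model and Sec. IV the local-clock model. We compare with published simulations in Sec. V and conclude in Sec. VI.

## II. Model and observables

### A. Microscopic model

Monomers $x\in\mathbb Z^d$ carry displacements $\mathbf u(x,t)\in\mathbb R^N$, with $N\ge2$. They obey

$$\eta\,\partial_t\mathbf u(x,t)=c\nabla^2\mathbf u(x,t)+\mathbf F\big(x,\mathbf u(x,t)\big)+\mathbf f,\qquad \mathbf u(x,0)=0. \tag{4}$$

Here $\nabla^2$ is the lattice Laplacian and $f=|\mathbf f|>0$. The index $\parallel$ denotes the direction of $\mathbf f$, and $\perp$ any one direction orthogonal to it.

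The fields $\mathbf F(x,\cdot)$ are independent and identically distributed in $x$. Their law is invariant under translations, rotations and reflections of $\mathbb R^N$. We take $\mathbf F$ and its first two derivatives to be bounded by a constant. Both random-bond (RB) and random-field (RF) disorder are allowed. This is EK's model A on a lattice, and the FL has $(d,N)=(1,2)$.

### B. Local-clock model

Suppose that pinning acts on a FL as an isotropic dry friction. A monomer then moves along the local force $\mathbf f+c\nabla^2\mathbf u$ whenever its modulus exceeds a random threshold $g$. Write $u=u_\parallel$ and $h=u_\perp$. Linearizing in $h$ and adding weak random deflections leads to

$$\partial_tu=a\,\Phi,\qquad \Phi=f+c\nabla^2u,\qquad a=\frac1\eta\Big[1-\frac{g}{\max(\Phi,g)}\Big], \tag{5}$$

$$dh=c\,a\,\nabla^2h\,dt+\sqrt{2Ta}\;dB_x(t). \tag{6}$$

We take these equations, with $x\in\mathbb Z$ and $u=h=0$ at $t=0$, as the definition of the model. The threshold $g=g(x,u(x,t))$ is bounded, uniformly Lipschitz in $u$, statistically homogeneous in $x$, and at least $g_0>0$. The $B_x$ are standard Brownian motions, independent of each other and of $g$.

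Equation (5) is equivalent to $\eta\partial_tu=[f+c\nabla^2u-g]_+$, where $[y]_+=\max(y,0)$. This is the usual interface equation with backward moves forbidden, so the planar approximation is built in.

Equation (6) is the local-clock equation of EKW (Appendix B of Ref. [8]) with one change. Their clock advances by $du$. Ours advances by $a\,dt=du/\Phi$, which keeps the drift parallel to the local force. We will use

$$0\le a\le 1/\eta,\qquad a\le \partial_tu/g_0 . \tag{7}$$

### C. Observables

An overline denotes the disorder average, and $\bar u(t)=\overline{u_\parallel(0,t)}$. The squared width $W_\alpha^2(t)$, with $\alpha=\parallel,\perp$, is the variance of $u_\alpha(0,t)$. The structure factor $\mathcal S_\alpha(q,t)$ is the Fourier transform of its equal-time covariance.

To define responses, replace the initial condition by $\mathbf b(x)$ and add a static force $\boldsymbol\varphi(x)$ for $t>0$. At $\mathbf b=\boldsymbol\varphi=0$, set

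$$G_\alpha(x,t)=\overline{\frac{\partial u_\alpha(x,t)}{\partial b_\alpha(0)}},\qquad \chi_\alpha(x,t)=\overline{\frac{\partial u_\alpha(x,t)}{\partial \varphi_\alpha(0)}} . \tag{8}$$

The propagator $G_\alpha$ describes how an initial bump spreads along the manifold. Its second moment defines the response length,

$$\ell_\alpha^2(t)=\frac1{2d}\sum_x|x|^2G_\alpha(x,t). \tag{9}$$

The dynamic exponents are defined by $\ell_\alpha\sim t^{1/z_\alpha}$ at $f_c$.

## III. Analytical results for the microscopic model

### A. The sum rule

We claim that for Eq. (4), for all $d\geq1$, $N\ge2$, $f>0$ and $t\ge0$,

$$\sum_xG_\alpha(x,t)=1,\qquad \ell_\perp^2(t)=c\,\frac{\bar u(t)}{f},\qquad \ell_\parallel^2(t)=c\,\frac{\partial\bar u(t)}{\partial f}. \tag{10}$$

The proof has three steps.

(i) *Regularity.* The right-hand side of Eq. (4) is a continuously differentiable, globally Lipschitz map on bounded sequences. The solution therefore exists for all times and is differentiable with respect to bounded $\mathbf b$ and $\boldsymbol\varphi$.

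The derivatives solve the linearized equation. Its generator couples only nearest neighbors and has norm at most $\Lambda=(4dc+\sup\|\partial_{\mathbf u}\mathbf F\|)/\eta$. In the time-ordered exponential, site $x$ is reached from the origin only at order $|x|_1$ or higher. In every realization, both derivatives in Eq. (8) are thus bounded in modulus by

$$(1+t/\eta)\sum_{n\ge|x|_1}\frac{(\Lambda t)^n}{n!}.$$

This decays faster than exponentially in $|x|$. We may therefore exchange averages, derivatives and sums, and sum by parts.

(ii) *Statistical tilt symmetry.* Let $\mathbf u[\mathbf b,\boldsymbol\varphi]$ be the perturbed solution. The field $\mathbf u[\mathbf b,0]-\mathbf b$ starts from zero. It feels the extra force $c\nabla^2\mathbf b$ and the disorder $\mathbf F(x,\mathbf b(x)+\cdot)$, which has the same law as $\mathbf F$. Hence

$$\overline{\mathbf u[\mathbf b,0]}=\mathbf b+\overline{\mathbf u[0,c\nabla^2\mathbf b]} .$$

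Differentiating with respect to $b_\alpha(0)$ gives $G_\alpha=\delta_{x,0}+c\nabla^2\chi_\alpha$. Since $\nabla^21=0$ and $\nabla^2|x|^2=2d$, summation by parts yields

$$\sum_xG_\alpha=1,\qquad \ell_\alpha^2=c\sum_x\chi_\alpha(x,t). \tag{11}$$

(iii) *Isotropy.* By homogeneity in $x$, the last sum is the response of the mean position to a uniform change of $\mathbf f$. The flat initial state and the law of the disorder are invariant under rotations and reflections. Therefore, at every time,

$$\overline{\mathbf u(x,t)}=\bar u(t,f)\,\frac{\mathbf f}{f}. \tag{12}$$

The diagonal derivatives of this vector are $\partial_f\bar u$ along $\mathbf f$ and $\bar u/f$ perpendicular to it. Inserting them into Eq. (11) proves Eq. (10).

### B. Dynamic exponent and crossover to flow

Near threshold, Eq. (1) extends to the standard scaling form [4]

$$\bar u(t,f)=t^{\zeta_\parallel/z_\parallel}\;\mathcal U\big((f-f_c)\,t^{1/\nu z_\parallel}\big). \tag{13}$$

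As a check, the parallel sum rule gives $\ell_\parallel^2\sim t^{(\zeta_\parallel+1/\nu)/z_\parallel}=t^{2/z_\parallel}$ at $f_c$. Definition (9) thus reproduces the usual $z_\parallel$.

The transverse sum rule gives $\ell_\perp^2\sim t^{\zeta_\parallel/z_\parallel}$, so that

$$z_\perp=\frac{2z_\parallel}{\zeta_\parallel}\;\xrightarrow{\,d=1\,}\;\frac{16}7 . \tag{14}$$

The difference from Eq. (2) is

$$z_\perp-z_\perp^{\rm EK}=\frac{(2-\zeta_\parallel)(z_\parallel-\zeta_\parallel)}{\zeta_\parallel}=\frac{\beta}{\nu^2\zeta_\parallel}>0 . \tag{15}$$

The two relations are therefore incompatible whenever $\beta>0$.

The sum rule also shows where Eq. (2) comes from. For $f>f_c$, the mean displacement crosses over to $vt$ at $t\sim\xi^{z_\parallel}$. At that time the transverse length has only reached

$$\xi_\perp\sim\xi^{\zeta_\parallel/2}\sim(f-f_c)^{-\nu_\perp},\qquad \nu_\perp=\nu-\tfrac12\;\xrightarrow{\,d=1\,}\;\tfrac56 . \tag{16}$$

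The time needed to relax transversally over a distance $\ell$ is thus

$$t_\perp(\ell)\sim\begin{cases}\ell^{\,2z_\parallel/\zeta_\parallel},&\ell\ll\xi_\perp,\\[2pt] f\ell^2/(cv),&\ell\gg\xi_\perp .\end{cases} \tag{17}$$

Since $\zeta_\parallel<2$, the wavelength $\xi$ lies deep in the second regime. There we recover EK's time, $t_\perp(\xi)\sim\xi^2/v\sim\xi^{z_\parallel+1/\nu}$. That time is correct, but it is a point on the diffusive branch and does not determine the critical power law.

### C. Lower bound on transverse fluctuations

The sum rule also constrains fluctuations. Consider RF disorder of the form

$$\mathbf F(x,\mathbf u)=\sum_{\mathbf n\in\mathbb Z^N}\boldsymbol\gamma_{x,\mathbf n}\;\theta(\mathsf R_x\mathbf u+\mathbf r_x-\mathbf n). \tag{18}$$

The bump $\theta$ is smooth and compactly supported, with $\sum_{\mathbf n}\theta(\cdot-\mathbf n)=1$. The matrices $\mathsf R_x$ are uniform on $O(N)$, and the shifts $\mathbf r_x$ are uniform on the unit cube. The vectors $\boldsymbol\gamma_{x,\mathbf n}$ have a smooth, compactly supported, isotropic density $p$, with Fisher information $I=\int(\partial_\perp p)^2/p<\infty$. All these variables are independent. This disorder satisfies the assumptions of Sec. II A.

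Let $n(t)$ be the mean number of bumps that a monomer has touched up to time $t$. Appendix A proves that, in a periodic box of any size,

$$\mathcal S_\perp(0,t)\ \ge\ \frac{\bar u(t)^2}{I\,f^2\,n(t)} . \tag{19}$$

Suppose that monomers move essentially forward, as reported in Refs. [7,8], so that $n=O(\bar u)$. Then $\mathcal S_\perp(0,t)$ is at least of order $\ell_\perp^2$. With the scaling form $\mathcal S_\perp(0,t)\sim\ell_\perp^{d+2\zeta_\perp}$, this gives

$$\zeta_\perp\ge\frac{2-d}{2}. \tag{20}$$

Under these two assumptions the value proposed by EKW is a lower bound. It excludes $\zeta_\perp=\zeta_\parallel-d/2$ whenever $\zeta_\parallel<1$, in particular in $d=2$ and $3$.

### D. Driving with a parabolic trap

Now replace $\mathbf f$ by $m^2[\mathbf w(t)-\mathbf u]$, with $w_\parallel=vt$ and $w_\perp=0$. The mean force is $f(t)=m^2[vt-\bar u(t)]$. A uniform shift of the initial line and a small change in the path of the trap produce

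$$\delta\overline{u_\perp}(t)=k_0(t)\,\delta b_\perp+\int_0^tk(t,s)\,\delta w_\perp(s)\,ds .$$

Translating the line and the trap together shows that $k_0+\int_0^t k\,ds=1$. Rotating the path of the trap shows that $\int_0^t k\,vs\,ds=\bar u(t)$. Combining the two gives

$$k_0(t)\,vt+\int_0^tk(t,s)\,v(t-s)\,ds=\frac{f(t)}{m^2}. \tag{21}$$

Measured in trap displacement, the mean delay of the transverse response is exactly $f/m^2$.

EKW model the transverse center of mass as an Ornstein–Uhlenbeck process in $w=vt$, with rate $m^2$. For such a process the mean delay is the inverse rate. In an isotropic medium the rate must therefore be $m^2/f$, and the transverse force correlator of that model becomes

$$\Delta_\perp(w)\propto e^{-m^2|w|/f_c} \tag{22}$$

in the quasistatic limit.

## IV. Analytical results for the local-clock model

Simulations extract $z_\perp$ from $W_\perp$ and $\mathcal S_\perp$. For the microscopic model, identifying that exponent with Eq. (14) uses the usual hypothesis of a single transverse length. For Eqs. (5) and (6) we can dispense with this hypothesis. In this section $\ell:=\sqrt{c\bar u(t)/f}$, and we assume $\bar u(t)>0$.

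### A. Random-walk representation

Fix the disorder and the final time $t$. Let a walker $X_s$ start at $X_t=x$ and run backward to $s=0$, jumping to each neighbor at rate $c\,a(X_s,s)$. Define

$$P_s(x,z)={\rm Prob}(X_s=z),\qquad A_s=\int_s^ta(X_{s'},s')\,ds',\qquad Y_x=X_0-x .$$

Brackets $\langle\cdot\rangle$ denote averages at fixed disorder, and $\mathbb E=\overline{\langle\cdot\rangle}$.

Invariance principles are known for such balanced walks in environments that are stationary in time [9]. Our environment ages, so we use instead the equation obeyed by $u$.

By Dynkin's formula,

$$\psi(X_s,s)-\int_s^t\big(c\,a\nabla^2\psi-\partial_{s'}\psi\big)(X_{s'},s')\,ds'$$

is a martingale as $s$ decreases. The rates are bounded, so $\psi$ may grow polynomially. We choose $\psi=z$, $\psi=(z-x)^2$ and $\psi=u(z,s)$. For the last choice, Eq. (5) gives $ca\nabla^2u-\partial_su=-fa$. We obtain the three martingales

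$$X_s,\qquad (X_s-x)^2-2cA_s,\qquad M_s=u(X_s,s)+fA_s . \tag{23}$$

Since $u(\cdot,0)=0$, it follows that

$$\langle Y_x\rangle=0,\qquad \langle Y_x^2\rangle=2c\langle A_0\rangle=\frac{2c}{f}\,u(x,t). \tag{24}$$

The kernel $P_s$ is the propagator of Eq. (6) from time $s$ to time $t$. In this model the sum rule therefore holds *at each site of each sample*. Its average is $\mathbb EY_0^2=2\ell^2$, which means $\ell_\perp=\ell$.

At fixed disorder, $h$ is a centered Gaussian field with covariance

$$C(x,y)=\langle h(x,t)h(y,t)\rangle=2T\int_0^tds\sum_za(z,s)\,P_s(x,z)P_s(y,z). \tag{25}$$

Take two independent walkers $X$ and $\tilde X$, started at $x$ and $y$. Their distance $|X_s-\tilde X_s|$ has no drift unless they coincide, in which case its drift is $4ca$. This discrete Tanaka formula turns Eq. (25) into

$$C(x,y)=\frac T{2c}\Big[\langle|X_0-\tilde X_0|\rangle-|x-y|\Big].$$

Using $|r|=2[r]_+-r$ and $\langle Y\rangle=0$, we find for $y\ge0$

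$$C(0,y)=\frac Tc\,\big\langle[Y_0-\tilde Y_y-y]_+\big\rangle . \tag{26}$$

The average $\overline{C(0,y)}$ is even in $y$, and its Fourier transform is $\mathcal S_\perp(q,t)$.

Finally, let $\rho(z,s)=\sum_xP_s(x,z)$. For any field $b(z,s)\ge0$ that is jointly homogeneous with the disorder, shifting the origin to $z$ gives

$$\mathbb E\int_0^tb(X_s,s)\,ds=\int_0^t\overline{\rho(0,s)\,b(0,s)}\,ds . \tag{27}$$

Taking $b=a$ and $b=a\rho$, and using Eqs. (24) and (25), we obtain

$$\int_0^t\overline{a\rho}\,ds=\frac{\bar u}f,\qquad \int_0^t\overline{a\rho^2}\,ds=\frac{\mathcal S_\perp(0,t)}{2T}. \tag{28}$$

### B. Bounds on the width and structure factor

We claim that for every force and every time,

$$\frac{2g_0}{f}\,\ell^2\ \le\ \frac cT\,\mathcal S_\perp(0,t)\ \le\ 4\ell^2, \tag{29}$$

$$\frac{\lfloor\ell\rfloor}{16}\,\frac{\bar u^2}{\bar u^2+W_\parallel^2}\ \le\ \frac cT\,W_\perp^2(t)\ \le\ \ell . \tag{30}$$

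*Upper bound in Eq. (29).* For $y\geq0$,

$$[Y_0-\tilde Y_y-y]_+\le[Y_0-y/2]_++[-\tilde Y_y-y/2]_+ .$$

Under $\mathbb E$, the variables $\tilde Y_y$ and $Y_0$ have the same law. Hence, for all $y$,

$$0\le\overline{C(0,y)}\le\frac Tc\,\mathbb E\big[|Y_0|-|y|/2\big]_+ . \tag{31}$$

For an integer $j\ge0$ one has $\sum_{y\in\mathbb Z}[j-|y|/2]_+=2j^2$. Summing Eq. (31) and using $\mathbb EY_0^2=2\ell^2$ gives the bound.

*Lower bound in Eq. (29).* Equation (7) implies $\int_0^t\bar a\,ds\le\bar u/g_0$. The Cauchy–Schwarz inequality and Eq. (28) then give

$$\Big(\frac{\bar u}f\Big)^2\le\frac{\mathcal S_\perp(0,t)}{2T}\,\frac{\bar u}{g_0},$$

which is the claim.

*Upper bound in Eq. (30).* We have $W_\perp^2=(T/2c)\,\mathbb E|Y_0-\tilde Y_0|$ and $\mathbb E(Y_0-\tilde Y_0)^2=4\ell^2$. The bound follows from the Cauchy–Schwarz inequality.

*Lower bound in Eq. (30).* We may assume $R=\lfloor\ell\rfloor\ge1$. Start the walker at the origin. Stop it at the time $\sigma$ when it first reaches $\pm R$, or at $\sigma=0$ if it never does. Let $p_R$ be the probability, at fixed disorder, of reaching $\pm R$.

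The second martingale in Eq. (23) gives $f\langle A_\sigma\rangle\le fR^2/2c\le\bar u/2$. Since $u$ is nondecreasing in time and vanishes at $s=0$, the third martingale gives

$$u(0,t)\le\frac{\bar u}2+p_R\max\{u(R,t),u(-R,t)\}.$$

We average over the disorder and apply the Cauchy–Schwarz inequality, using $p_R^2\le p_R$. This gives

$$\frac{\bar u^2}{4}\le 2\,\overline{p_R}\,\big(\bar u^2+W_\parallel^2\big).$$

By Jensen's inequality and the first martingale,

$$\langle|Y_0-\tilde Y_0|\rangle\ge\langle|Y_0|\rangle\ge\langle|X_\sigma|\rangle\ge R\,p_R .$$

The last two inequalities together complete the proof.

At threshold, Eq. (1) states that $W_\parallel=O(\bar u)$. The upper and lower bounds then match up to constants:

$$W_\perp^2\sim t^{\zeta_\parallel/2z_\parallel},\qquad \mathcal S_\perp(0,t)\sim t^{\zeta_\parallel/z_\parallel}. \tag{32}$$

Comparison with the forms $t^{2\zeta_\perp/z_\perp}$ and $t^{(1+2\zeta_\perp)/z_\perp}$ used in simulations gives $\zeta_\perp=1/2$ and $z_\perp=2z_\parallel/\zeta_\parallel$. No scaling property of the transverse field has been assumed.

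### C. Scaling function

More can be said when $u$ varies little, relative to $\bar u$, over a distance $\ell$. Define the squared slope

$$\Gamma(x,s)=\sum_\pm\big[u(x\pm1,s)-u(x,s)\big]^2 .$$

Suppose that $\ell\ge1$, that $W_\parallel\le B\bar u$, and that for some $0<\delta\le1$

$$\overline{\Gamma(0,t)}\le\delta^2\,\bar u(t),\qquad \int_0^t\overline{\Gamma(0,s)^2\,\partial_su(0,s)}\,ds\le\delta^4\,\bar u(t)^3 . \tag{33}$$

These conditions concern only the scalar equation (5). Its critical scaling, $\Gamma\sim\ell_\parallel^{2\zeta_\parallel-2}$ and $\bar u\sim\ell_\parallel^{\zeta_\parallel}$, corresponds to $\delta\sim\ell_\perp/\ell_\parallel\to0$.

Set $U=u(0,t)/\bar u(t)$ and $\lambda_q=2(1-\cos q)$. Appendix B proves that, uniformly in $q$,

$$\mathcal S_\perp(q,t)=\frac{T}{c\lambda_q}\Big[1-\overline{e^{-2\lambda_q\ell^2U}}\Big]+O\big(\delta^{2/7}\ell^2\big), \tag{34}$$

and that

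$$\overline{\Big|C(0,0)-\frac{T\ell}{c}\sqrt{2U/\pi}\,\Big|}=O\big(\delta^{1/2}\ell+1\big). \tag{35}$$

The constants depend only on $c$, $f$, $g_0$, $T$ and $B$. The transverse structure factor thus measures the Laplace transform of the distribution of the *parallel* displacement.

Suppose now that $\delta\to0$ and $\ell\to\infty$, and that $U$ has a limiting distribution. Since $h$ is Gaussian at fixed disorder, Eq. (35) implies the convergence in law

$$\frac{h(0,t)}{\sqrt{T\ell/c}}\ \longrightarrow\ (2U/\pi)^{1/4}\,\mathcal N , \tag{36}$$

where $\mathcal N$ is a standard Gaussian independent of $U$. The limit has kurtosis $3/\big(\overline{\sqrt U}\big)^2$, which exceeds $3$ unless $U\equiv1$.

In the sliding state $U\to1$, and we recover the Gaussian distribution observed by EKW. During critical relaxation the fluctuations of $u$ are comparable to its mean, and the limit is a mixture of Gaussians.

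## V. Comparison with numerical results

We use only published data. EKW report $\zeta_\parallel=1.25\pm0.01$ and $z_\parallel=1.43\pm0.01$. With these values,

$$\frac{2z_\parallel}{\zeta_\parallel}=2.29\pm0.02,\qquad z_\parallel+\frac1\nu=2.18\pm0.02 .$$

Their measurement, $z_\perp=2.27\pm0.05$, was made with the protocol studied here. Equation (14) removes the offset $z_\parallel+1/\nu-z_\perp=-0.09\pm0.08$ that they found. These data alone do not exclude Eq. (2), since the two predictions are close in $d=1$.

For the transverse force correlator, EKW fitted a decay rate $(1.50\pm0.25)\,m^2$. They expected $m^2$ and attributed the excess to slow convergence in $m$. With their $f_c\approx0.773$, Eq. (22) gives $1.29\,m^2$. This comparison is only indicative, because their cellular automaton has the symmetry of a square lattice.

A sharper test is possible in $d=2$, where $\zeta_\parallel\approx0.75$ and $z_\parallel\approx1.56$ [10]. There Eq. (14) gives $z_\perp\approx4.2$, whereas Eq. (2) gives $2.8$.

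## VI. Discussion and conclusions

In an isotropic medium, the distance over which a driven manifold has relaxed transversally is fixed by the distance it has advanced. The relation $\ell_\perp^2=c\bar u/f$ has no adjustable parameter. It holds for RB and RF disorder, and below, at and above threshold. Table I lists its consequences.

**Table I.** Transverse scaling. The last column uses $\zeta_\parallel=5/4$ and $z_\parallel=10/7$.

| Quantity | Refs. [7,8] | This work | $d=1$ |
|---|---|---|---|
| $z_\perp$ in critical relaxation | $z_\parallel+1/\nu$ | $2z_\parallel/\zeta_\parallel$, Eq. (14) | $16/7$ |
| Exponent of the crossover length | $\nu$ | $\nu-1/2$, Eq. (16) | $5/6$ |
| Growth exponent of $W_\perp^2$ for the line | $1/(z_\parallel+1/\nu)$ | $\zeta_\parallel/2z_\parallel$, Eq. (32) | $7/16$ |
| Ornstein–Uhlenbeck rate | $m^2$ | $m^2/f_c$, Eq. (22) | |

Equations (10), (19) and (21) are proved for the microscopic model. Equations (29), (30), (34) and (35) are proved for the local-clock model. We expect Eq. (34) to describe the microscopic FL as well, with $T$ an effective temperature, but we have not shown this. An upper bound on the microscopic fluctuations matching Eq. (19) remains open. Our argument also relies on the flat initial condition, so it does not cover steady-state two-time correlations at wavelengths below $\xi$.

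## Appendix A: Proof of the fluctuation inequality

We combine Eq. (12) with the sequential Cramér–Rao argument [11]. A closely related argument underlies the correlation-length bound of Ref. [12].

Work in a periodic box of $L^d$ sites, where Eq. (12) remains valid. Let $O=\sum_xu_\perp(x,t)$, so that $\mathcal S_\perp(0,t)=\overline{O^2}/L^d$. Label the bumps by $j=(x,\mathbf n)$. Displacements are bounded up to time $t$, so only finitely many bumps matter.

Because the bumps sum to one, a uniform transverse force is equivalent to a common shift of all $\gamma_j^\perp$. Equation (12) then gives

$$L^d\,\frac{\bar u}f=\sum_j\overline{\partial O/\partial\gamma_j^\perp}. \tag{A1}$$

Let $t_j$ be the first time at which monomer $x$ touches the support of bump $j$. By uniqueness of solutions, neither $t_j$ nor the trajectory up to $t_j$ depends on $\boldsymbol\gamma_j$. If $t_j>t$, then $O$ does not depend on $\boldsymbol\gamma_j$ either.

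Define $s_j=-\partial_\perp\ln p(\boldsymbol\gamma_j)$, which has mean zero and variance $I$. Integrating Eq. (A1) by parts gives

$$L^d\,\frac{\bar u}f=\overline{O\,\Sigma},\qquad \Sigma=\sum_j\mathbf 1_{t_j\le t}\;s_j . \tag{A2}$$

The cross terms $i\ne j$ in $\overline{\Sigma^2}$ vanish. The event $t_i\le t_j\le t$ does not depend on $\boldsymbol\gamma_j$, so on this event $s_is_j$ averages to zero. The event $t_j<t_i\le t$ is treated in the same way with $\boldsymbol\gamma_i$. Hence $\overline{\Sigma^2}=I\,L^d\,n(t)$. Applying the Cauchy–Schwarz inequality to Eq. (A2) proves Eq. (19).

## Appendix B: Error estimate for the scaling function

*Concentration of the clock.* The martingale $M_s$ of Eq. (23) runs from $u(x,t)$ to $fA_0$. Its variance grows at rate $ca\Gamma$. Using Eqs. (27)–(29), (7) and (33), we find

$$\mathbb E\big[fA_0-u(x,t)\big]^2=c\int_0^t\overline{\rho a\Gamma}\,ds\le c\Big[\int_0^t\overline{a\rho^2}\,ds\int_0^t\overline{a\Gamma^2}\,ds\Big]^{1/2}\le c\sqrt{\frac{2}{fg_0}}\;\delta^2\bar u^2 . \tag{B1}$$

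*Coupling to simple walks.* By the standard random time change [13], the walker started at $y$ can be constructed as $X_s=y+Z_y(A_s)$. Here $Z_y$ is a simple random walk, independent of the disorder, which jumps to each neighbor at rate $c$. At fixed disorder, $A_0$ is a bounded stopping time for $Z_y$, and $\tau=u(0,t)/f$ is a constant. Optional stopping gives

$$\big\langle[Y_y-Z_y(\tau)]^2\big\rangle=2c\,\langle|A_0-\tau|\rangle .$$

The first condition in Eq. (33) implies $\overline{|u(y,t)-u(0,t)|}\le|y|\,\delta\sqrt{\bar u}$. Together with Eq. (B1), this yields

$$\mathbb E\big[Y_y-Z_y(\tau)\big]^2=O\big(\delta\,\ell\,(\ell+|y|)\big). \tag{B2}$$

Let $C_\tau(y)$, even in $y$, be the right-hand side of Eq. (26) with the two displacements replaced by independent copies of $Z(\tau)$. This is the covariance of Eq. (6) with $a\equiv1$ at time $\tau$, that is, of the Edwards–Wilkinson equation. Its Fourier transform is

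$$\frac{T}{c\lambda_q}\big(1-e^{-2c\lambda_q\tau}\big). \tag{B3}$$

Since $c\tau=\ell^2U$, the average of this expression is the main term of Eq. (34).

*Short distances.* The function $[\cdot]_+$ is 1-Lipschitz, so Eqs. (26) and (B2) give, for $y\ge0$,

$$\overline{|C(0,y)-C_\tau(y)|}=O\Big(\sqrt{\delta\,\ell\,(\ell+y)}\Big). \tag{B4}$$

Integrating Eq. (B3) over $q$ gives $C_\tau(0)=T\sqrt{2\tau/\pi c}+O(1)$. The case $y=0$ of Eq. (B4) therefore proves Eq. (35).

Now set $R=\lceil K\ell\rceil$ with $K\ge1$. By Eq. (B4), the sites $|y|\le2R$ contribute an error $O(K^{3/2}\delta^{1/2}\ell^2)$ to $\mathcal S_\perp(q,t)$.

*Long distances.* Summing Eq. (31) over $|y|>2R$ gives

$$\sum_{|y|>2R}\overline{C(0,y)}\le\frac{2T}c\,\mathbb E\big[|Y_0|-R\big]_+^2 .$$

We bound the right-hand side using

$$\big[|Y_0|-R\big]_+\le|Y_0-Z_0(\tau)|+\frac{Z_0(\tau)^2}{R}.$$

Since $W_\parallel\le B\bar u$, we have $\mathbb EZ_0(\tau)^4=12c^2\overline{\tau^2}+2c\bar\tau=O(\ell^4)$. With Eq. (B2), the tail is $O\big((\delta+K^{-2})\ell^2\big)$. The same argument bounds the tail of $\overline{C_\tau}$.

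Choosing $K=\delta^{-1/7}$, we conclude that

$$\sum_y\big|\overline{C(0,y)}-\overline{C_\tau(y)}\big|=O\big(\delta^{2/7}\ell^2\big).$$

This proves Eq. (34) for all $q$.
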